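\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Dp}{{\cal D}}
\begin{document}

\title{Instability of the Gaussian Gauge Fixed Point in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse gauge field of a three dimensional metal is believed to be governed by a Gaussian fixed point with $z=3$. We find that this fixed point is unstable. Exchange of three photons between opposite sides of the Fermi surface adds a negative term $-Q^{4/3}$ to the static inverse propagator $Q^{2}$. Its coefficient is calculated explicitly, and the remaining diagrams are smaller by power counting. At small coupling $\alpha$ the orbital susceptibility grows as $T^{-2/3}$, and a spontaneous magnetic field appears below $T_c\sim\alpha^{5}E_F$. The ground state energy contains a term $-|B|^{8/5}$. The new term stays relevant up to dimension $7/2$.
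\end{abstract}

\maketitle

A Fermi surface coupled to a massless gauge field is one of the simplest metals without Landau quasiparticles. Static magnetic fields are not screened, and the interaction they mediate produces a $T\ln T$ specific heat \cite{hnp,reizer}. The same model underlies the theory of dense relativistic matter \cite{ipp} and of spin liquids with a spinon Fermi surface \cite{spinon}. It is strongly coupled in two dimensions \cite{lee}, but in three it is generally regarded as solved.

Gan and Wong \cite{gw}, following the method of Hertz \cite{hertz}, concluded that for $D\geq2$ the gauge field is Gaussian with dynamical exponent $z=3$, all corrections being irrelevant. Their electron Green's function in $D=3$ was later revised: the Fermi velocity flows to zero, so that the self-energy is $\omega\ln\omega$ and the effective coupling vanishes at low energy \cite{cns,ss04}. Their picture of the gauge field has only been reinforced. Sch\"afer and Schwenzer organized the higher orders in $D=3$ into an expansion in $\omega^{1/3}$ around the Landau damped propagator \cite{ss06}, and a similar suppression was found for a critical scalar field \cite{ml}. The doubts that we know of concern $D=2$. There $z=3$ survives through three loops \cite{ms}, while Holder and Metzner found a divergence at four loops, in diagrams with two fermion loops joined by three bosons \cite{hm}.

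Nonanalytic terms are known to destroy the Gaussian theory of the itinerant ferromagnet \cite{bkv,cpr}. In the current response of a two dimensional Fermi liquid the analogous terms cancel at second order \cite{mc}. There is, however, another source of singular orbital magnetism. Aslamazov and Larkin showed that repulsion in the Cooper channel is paramagnetic \cite{al}. Von Oppen, Ullmo and Baranger explained that in a clean metal this effect is of third order, because the path of a pair needs three sides to enclose flux \cite{oub}. For a short range interaction in $D=3$ it gives at most a logarithm. In this Letter we show that the gauge interaction turns it into a power law, which overwhelms the Maxwell term however weak the coupling is.

We study the Hamiltonian of Ref.~\cite{gw} in $D=3$, with $N$ spin components and $c=1$,
\begin{equation}
H=\int d^3r\left\{\psi^\dagger\left[\frac{(-i\nabla-g{\bf A})^2}{2m}-\mu\right]\psi
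+\frac12\left({\bf E}^2+{\bf B}^2\right)\right\},
\end{equation}
where ${\bf A}$ is transverse. The Fermi velocity is $v=k_F/m$, and the dimensionless coupling is $\alpha=g^2v/4\pi$. We take $\alpha\ll1$ with $N$ fixed. For Matsubara frequencies $|\nu|\ll vq$, the Gaussian propagator is
\begin{equation}
\Dp(q,\nu)=\frac{1}{q^2+\gamma|\nu|/q},\qquad \gamma=\frac{Ng^2k_F^2}{8\pi}.
\label{D}
\end{equation}
Let $f[{\bf B}]$ be the free energy density in a static background field, that is, the one-photon irreducible effective action. For a weak field of wave vector ${\bf Q}$ write $f[{\bf B}]-f[0]=\frac12[1-\chi(Q)]\langle B^2\rangle$, where the brackets denote a spatial average. The static inverse propagator is then $Q^2[1-\chi(Q)]$, and stability requires $\chi\leq1$. Our main result is that at $T=0$ and $Q\ll\alpha^2k_F$,
\begin{equation}
\chi(Q)=C\,N^{4/3}\alpha^{10/3}\left(\frac{k_F}{Q}\right)^{2/3},
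\qquad C=\frac{2^{7/3}}{35\pi^2}\,I_0>0 ,
\label{main}
\end{equation}
with $I_0$ the integral (\ref{I0}) below. We obtain (\ref{main}) by evaluating the four-loop diagrams that produce it. That all other diagrams are smaller is shown by power counting, and is not a mathematically rigorous bound.

The relevant electrons travel a distance $1/Q$ and have energies of order $vQ$. By (\ref{D}), the photons they exchange have a much larger momentum $\kappa$. We define
\begin{equation}
\kappa=(\gamma vQ)^{1/3},\qquad
\theta=\frac{\kappa}{k_F}=\left(\frac{N\alpha Q}{2k_F}\right)^{1/3},\qquad
\zeta=\frac{\kappa^2}{k_FQ}=\frac{N\alpha}{2\theta}.
\label{scales}
\end{equation}
Here $\theta\ll1$ is the scattering angle, and $\zeta$ is the ratio of the curvature energy $\kappa^2/m$ to $vQ$. The condition $Q\ll\alpha^2k_F$ means $\zeta\gg1$.

Since $\theta$ is small, we use the standard description by two antipodal patches $\sigma=\pm$ around $\pm k_F\hat{\bf n}$ \cite{ms,ss06}, and sum over $\hat{\bf n}$ at the end. Let $x$ be the coordinate along $\hat{\bf n}$ and ${\bf y}$ the two transverse coordinates. An electron moves only a distance $\theta/Q$ sideways, so the background may be taken to depend on $x$ alone. In a suitable gauge the action is
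\begin{equation}
S=\sum_\sigma\int d\tau\,dx\,d^2y\;\psi_\sigma^\dagger\left[\partial_\tau-i\sigma v\partial_x-\frac{\nabla_y^2}{2m}
-\sigma gv\big(\phi+{\bf b}(x)\cdot{\bf y}\big)\right]\psi_\sigma ,
\label{patch}
\end{equation}
where ${\bf b}=\hat{\bf n}\times{\bf B}$ and $\phi$ is the fluctuating part of $A_x$. The photon momenta are nearly transverse, so the propagator of $\phi$ is $\delta(x-x')\Dp(q,\nu)$, with ${\bf q}$ conjugate to ${\bf y}$. At ${\bf b}=0$ the electron propagator, as a function of $x$ and of the transverse momentum ${\bf k}$, is
\begin{equation}
G_\sigma(\omega,x,{\bf k})=\frac{i}{v}\,{\rm sgn}(\omega)\,\Theta(\sigma\omega x)
\exp\left(-\frac{|\omega x|}{v}-\frac{i\sigma k^2x}{2k_F}\right).
\label{G}
\end{equation}

The background can be treated exactly. We use the familiar change to an accelerated frame \cite{dobson}, with $x$ in the role of time:
\begin{equation}
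\psi_\sigma(x,{\bf y})=e^{ik_F{\bf Y}'\cdot{\bf y}+i\sigma s(x)}\,\tilde\psi_\sigma\big(x,{\bf y}-\sigma{\bf Y}(x)\big),
\qquad k_F{\bf Y}''=g{\bf b},\qquad s'=-\tfrac12k_F{\bf Y}'^2 .
\label{shear}
\end{equation}
Substitution in (\ref{patch}) removes ${\bf b}$ and replaces $\phi(x,{\bf y})$ by $\phi(x,{\bf y}+\sigma{\bf Y})$. The only effect of the field is therefore a factor $e^{i\sigma{\bf q}\cdot{\bf Y}(x)}$ at each vertex where a momentum ${\bf q}$ is absorbed. For a photon with both ends on the same patch the two factors cancel. For a photon that joins the two patches they combine into $e^{2i{\bf q}\cdot{\bf Y}(x)}$.

Now consider a closed electron loop that absorbs ${\bf q}_j$ at the points $x_j$. The displacements around the loop add up to zero, so the terms in (\ref{G}) that are quadratic in the loop momentum cancel. What remains is
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}\exp\Big(\frac{i\sigma}{k_F}\,{\bf k}\cdot\sum_j{\bf q}_jx_j\Big)
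=k_F^2\,\delta^{(2)}\Big(\sum_j{\bf q}_jx_j\Big).
\label{delta}
\end{equation}
Add the constraints (\ref{delta}) of all the loops on the $+$ patch. Photons internal to that patch drop out, so $\sum{\bf q}_jx_j=0$ holds for the photons that join the patches. If there are only two, this reads ${\bf q}(x_1-x_2)=0$, and their phase $\exp\{2i{\bf q}\cdot[{\bf Y}(x_1)-{\bf Y}(x_2)]\}$ equals one. Hence a diagram of (\ref{patch}) depends on the field only if at least three photons pass between the patches.

The lowest such term has one triangular loop on each patch. Expanding it to second order in the background gives four-loop photon self-energies. Integrating out the electrons produces the cubic vertices $\frac N3(\sigma gv)^3\,{\rm Tr}(G_\sigma\phi)^3$, and their cross term contributes a free energy per unit transverse area
\begin{equation}
N^2(gv)^6\!\!\int\limits_{x_1<x_2<x_3}\!\!d^3x\;T^2\sum_{\nu_1,\nu_3}\int\frac{d^2q_1\,d^2q_3}{(2\pi)^4}\,
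{\cal L}_+{\cal L}_-\,e^{2i\sum_j{\bf q}_j\cdot{\bf Y}(x_j)}\prod_{j=1}^3\Dp(q_j,\nu_j).
\label{F3}
\end{equation}
Here ${\cal L}_\sigma$ is the zero-field loop summed over its two orientations, and vertex $j$ absorbs $(\sigma\nu_j,\sigma{\bf q}_j)$. The overall sign is positive because the two patches carry opposite currents.

Put $l_1=x_2-x_1$ and $l_2=x_3-x_2$. On the $+$ patch, (\ref{G}) requires a positive frequency for motion to the right and a negative one for motion to the left. Thus $\nu\equiv\nu_1$ and $\nu'\equiv-\nu_3$ must both be positive. In the orientation $1\to2\to3\to1$ the three lines have frequencies $\omega+\nu$, $\omega+\nu'$ and $\omega$, with $-\min(\nu,\nu')<\omega<0$. Their decay exponents add up to $(\nu l_1+\nu'l_2)/v$, independently of $\omega$. The sum over $\omega$ then gives $\min(\nu,\nu')/2\pi$ at any temperature. The prefactors multiply to $i/v^3$, and the remaining phases to $e^{-i\Phi}$ with $\Phi=(q_1^2l_1+q_3^2l_2)/2k_F$. The opposite orientation gives the same expression with $-i/v^3$ and $e^{i\Phi}$. Therefore
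\begin{equation}
{\cal L}_+=\frac{\min(\nu,\nu')}{\pi v^3}\,e^{-(\nu l_1+\nu'l_2)/v}\,\sin\Phi\;
k_F^2\,\delta^{(2)}({\bf q}_1l_1-{\bf q}_3l_2).
\label{L}
\end{equation}
Since $G_-(-\omega,x,{\bf k})=G_+(\omega,x,{\bf k})^*$, we have ${\cal L}_-={\cal L}_+^*={\cal L}_+$.

The two loops impose the same constraint. This is because their product depends on the loop momenta only through ${\bf k}_++{\bf k}_-$. The other combination is the position of the pair of patches on the Fermi sphere. Counting each antipodal pair once, we replace the redundant factor (\ref{delta}) by $\frac12k_F^2\int d\Omega_{\hat{\bf n}}/(2\pi)^2$. The remaining constraint is solved by
\[
l_1=ul,\quad l_2=\bar ul,\qquad {\bf q}_1=\bar u{\bf p},\quad {\bf q}_2=-{\bf p},\quad {\bf q}_3=u{\bf p},
\qquad \bar u=1-u,
\]
with Jacobian $l^{-2}$. Then $\Phi=u\bar u\,p^2l/2k_F$. Two integrations by parts give
\begin{equation}
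\sum_j{\bf q}_j\cdot{\bf Y}(x_j)=g\Psi,\qquad
\Psi=\frac{1}{k_F}\int dx\;t(x)\,{\bf p}\cdot{\bf b}(x).
\label{Psi}
\end{equation}
The function $t(x)\geq0$ is a tent that vanishes outside $(x_1,x_3)$ and rises linearly to the height $u\bar ul$ at $x_2$. So $\Psi$ is the flux through a thin triangle of base $l$ and height $u\bar u\,lp/k_F$. Collecting factors, the free energy density is
\begin{align}
f_3[{\bf B}]={}&\frac{2N^2g^6k_F^4}{(2\pi)^8}\int d\Omega_{\hat{\bf n}}\int_0^\infty\frac{dl}{l}\int_0^1du\int d^2p\;
T^2\!\sum_{\nu,\nu'>0}\min(\nu,\nu')^2\,e^{-2l(u\nu+\bar u\nu')/v}\nonumber\\
&\times\sin^2\!\Phi\;\,\Dp(\bar up,\nu)\,\Dp(up,\nu')\,\Dp(p,\nu-\nu')\;\big\langle\cos2g\Psi\big\rangle .
\label{f3}
\end{align}
The weight multiplying the cosine is nonnegative. At this order every static field lowers the free energy of the electrons, and no cancellation is possible.

We now expand (\ref{f3}) to second order in a field of wave vector ${\bf Q}$ and direction $\hat{\bf B}\perp{\bf Q}$. Averaged over position and over the direction of ${\bf p}$, $\Psi^2$ equals $p^2|\hat{\bf n}\times\hat{\bf B}|^2\,|\tilde t({\bf Q}\cdot\hat{\bf n})|^2\langle B^2\rangle/2k_F^2$, where the Fourier transform of the tent obeys
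\begin{equation}
k^4|\tilde t(k)|^2=1+u^2+\bar u^2+2u\bar u\cos kl-2\bar u\cos ukl-2u\cos\bar ukl .
\label{tent}
\end{equation}
In the units (\ref{scales}) the phase $\Phi$ is proportional to $\zeta$, while the rest of the integrand is independent of $\zeta$ and, as checked below, integrable. By the Riemann--Lebesgue lemma we may replace $\sin^2\Phi$ by $1/2$ for $\zeta\gg1$. This keeps the Cooper ladder and discards the crossed diagram. We obtain
\begin{align}
\chi={}&\frac{2N^2g^8k_F^2}{(2\pi)^7}\int d\Omega_{\hat{\bf n}}\,|\hat{\bf n}\times\hat{\bf B}|^2\int_0^\infty\frac{dl}{l}\int_0^1du\,
|\tilde t({\bf Q}\cdot\hat{\bf n})|^2\nonumber\\
&\times T^2\!\sum_{\nu,\nu'>0}\min(\nu,\nu')^2\,e^{-2l(u\nu+\bar u\nu')/v}\,J_{4/3}.
\label{chi}
\end{align}
The momentum integral $J_s$ is done by partial fractions in $p^3$. For $1<s<2$,
\begin{align}
J_s&\equiv\int_0^\infty dp\,p^{3s-1}\,\Dp(\bar up,\nu)\Dp(up,\nu')\Dp(p,\nu-\nu')
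=\frac{\pi\gamma^{s-2}}{3u^2\bar u^2|\sin\pi s|}\;h_s\Big(\frac{\nu}{\bar u^3},\frac{\nu'}{u^3},|\nu-\nu'|\Big),\label{J}\\
h_s(a,b,c)&=\frac{|\sin\pi s|}{\pi}\int_0^\infty\frac{\xi^s\,d\xi}{(\xi+a)(\xi+b)(\xi+c)}
=\frac{a^s}{(a-b)(a-c)}+\text{cyclic}.\nonumber
\end{align}
The integral form shows that $0<h_s\leq\max(a,b,c)^{s-2}$.

At $T=0$ the sums become $\int d\nu\,d\nu'/(2\pi)^2$. Set $\nu=\rho w$ and $\nu'=\rho\bar w$, with $\bar w=1-w$. The $\rho$ integral gives $\Gamma(10/3)\,[v/2l(uw+\bar u\bar w)]^{10/3}$. The $l$ integral converges, since (\ref{tent}) is $O(l^4)$ at small $l$. It can be done term by term by analytic continuation of $\int_0^\infty l^{a-1}\cos l\,dl=\Gamma(a)\cos(\pi a/2)$:
\begin{equation}
\int_0^\infty dl\,l^{-13/3}|\tilde t(k)|^2=\Gamma(-10/3)\,u\bar u\left(1-u^{7/3}-\bar u^{7/3}\right)|k|^{-2/3}.
\end{equation}
The angular integral is
\begin{equation}
\int d\Omega_{\hat{\bf n}}\,|\hat{\bf n}\times\hat{\bf B}|^2\,|{\bf Q}\cdot\hat{\bf n}|^{-2/3}
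=2\pi Q^{-2/3}\int_0^1d\eta\,(1+\eta^2)\,\eta^{-2/3}=\frac{48\pi}{7}\,Q^{-2/3}.
\label{ang}
\end{equation}
Using $\Gamma(10/3)\Gamma(-10/3)=\sqrt3\pi/5$ and $g^2=4\pi\alpha/v$, we find $\chi=(2^{5/3}I_0/35\pi^2)\,N^2\alpha^4\theta^{-2}$. This is (\ref{main}), with
\begin{equation}
I_0=\int_0^1\!du\int_0^1\!dw\;\frac{1-u^{7/3}-\bar u^{7/3}}{u\bar u}\,
\frac{\min(w,\bar w)^2}{(uw+\bar u\bar w)^{10/3}}\;
h_{4/3}\Big(\frac{w}{\bar u^3},\frac{\bar w}{u^3},|w-\bar w|\Big).
\label{I0}
\end{equation}
The integrand is positive, and it is also bounded. By the symmetry $(u,w)\leftrightarrow(\bar u,\bar w)$ we may take $u\leq1/2$. The first factor is then at most $14/3$. Also $h_{4/3}\leq u^2\bar w^{-2/3}$ and $uw+\bar u\bar w\geq\max(u,\bar w/2)$, so the other two factors together are at most $2^{4/3}$. Hence $0<I_0<\infty$.

We turn to the diagrams left out of (\ref{f3}). Measure $x$, ${\bf y}$ and $\tau$ in units of $1/Q$, $1/\kappa$ and $1/vQ$. Then each photon line carries a factor $\alpha$, the curvature term in (\ref{patch}) carries $\zeta$, and the field enters through $\kappa Y\sim gB\theta/Q^2$. Take a diagram with $P$ photon lines and $L$ electron loops. The two-vertex loops are already summed in $\Dp$, so every loop has at least three vertices and $P\geq3L/2$. Each loop gives $\zeta^{-2}$ through (\ref{delta}), and otherwise $\zeta$ appears only in phases. One of these factors is redundant and is replaced by $\theta^{-2}\int d\Omega_{\hat{\bf n}}$. The unit of free energy density is $vQ^2\kappa^2$, so the diagram contributes, up to logarithms,
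\begin{equation}
\delta\chi\sim\alpha^{P+1}\,\theta^{-2}\,\zeta^{-2(L-2)} .
\label{count}
\end{equation}
One enhancement is possible. If the momenta entering a loop are already collinear, one component of its delta function is redundant and is cut off by the circumference of the Fermi surface. This turns a factor $\zeta^{-2}$ into $(\zeta\theta)^{-1}\sim1/\alpha$, as it does in the Landau damping term. A diagram in which three or more photons join the patches keeps at least one factor $\zeta^{-2}$, namely the constraint on those photons. Relative to (\ref{main}) it is therefore at most of order $\alpha^{P-L-1}$. The exponent is positive except for $L=2$, $P=3$, which is (\ref{f3}).

The other diagrams may have all their factors enhanced, but by (\ref{shear}) they depend on the field only through corrections to (\ref{patch}). These come from higher terms in the dispersion, the $q_x$ dependence of $\Dp$, the other components of ${\bf A}$ and ${\bf B}$, and the transverse gradients of ${\bf b}$. Terms of order $\theta$ drop out by the rotation symmetry about $\hat{\bf n}$, which leaves a factor $\theta^2$. Relative to (\ref{main}), such a diagram is then at most of order $\theta^2\zeta^2\alpha^{P-L-2}\sim\alpha^{P-L}$, and $P-L\geq1$.

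This counting does not cover the ring diagrams, which we estimate in real space. In the smooth part of a polarization bubble the two electrons follow the same path in opposite directions, and their phases cancel. The field enters only through the bending of the path, by an angle $gB/k_FQ$ over a distance $1/Q$. Paths of this length contribute at most $vQ^4$ to $f$, so that $\delta\chi\lesssim\alpha Q^2/k_F^2$. The $2k_F$ part contributes $\alpha^2vQ^4$ times a phase of order $g^2B^2/k_FQ^3$, so that $\delta\chi\lesssim\alpha^3Q/k_F$. Both vanish as $Q\to0$. Short distances add a constant of order $\alpha$, which is Landau diamagnetism. We conclude that where $\chi$ is of order one, the corrections to (\ref{main}) are small by a power of $\alpha$, up to logarithms.

The first consequence of (\ref{main}) is that the static inverse propagator is negative for
\begin{equation}
Q<Q_*=C^{3/2}N^2\alpha^5k_F .
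\end{equation}
The calculation is consistent at this scale. There $\theta\sim\alpha^2$ and $\zeta\sim1/\alpha$, and the internal photons have $\kappa\sim\alpha^2k_F\gg Q_*$, so they are still described by (\ref{D}). The $z=3$ power counting of Refs.~\cite{gw,ss06} misses the effect because it assigns the frequency $Q^3/\gamma$ to a photon of momentum $Q$. The pairs in (\ref{f3}) have the much higher frequency $vQ$. By (\ref{ang}), they come from the whole Fermi surface and not only from the part tangent to ${\bf Q}$.

A second consequence is a phase transition. At $T>0$ and $Q=0$ we have $\tilde t=u\bar ul^2/2$, and the angular integral in (\ref{chi}) is $8\pi/3$. Doing the $l$ integral and setting $\nu=2\pi Tj$, $\nu'=2\pi Tj'$, we get for $T\ll\alpha^2vk_F$
\begin{align}
\chi(T)&=C'N^{4/3}\alpha^{10/3}\left(\frac{vk_F}{T}\right)^{2/3},\qquad C'=\frac{I_1}{6\sqrt3\,\pi^{11/3}},\label{chiT}\\
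I_1&=\sum_{j,j'\geq1}\int_0^1du\,\frac{\min(j,j')^2}{(uj+\bar uj')^4}\;
h_{4/3}\Big(\frac{j}{\bar u^3},\frac{j'}{u^3},|j-j'|\Big).\nonumber
\end{align}
For $u\leq1/2$ the summand is at most $u^2j'^{4/3}(uj+j'/2)^{-4}$. Its sum over $j$ is at most $\frac83u\,j'^{-5/3}$, so $I_1$ is finite. In particular, the undamped photon that appears at $j=j'$ causes no divergence. Since $1-\cos a\leq a^2/2$ and $|\tilde t(k)|\leq\tilde t(0)$, Eq.~(\ref{f3}) gives
\begin{equation}
f[{\bf B}]-f[0]\geq\tfrac12\,[1-\chi(T)]\,\langle B^2\rangle
\end{equation}
for a static field of any amplitude and shape, and the bound is approached by weak, slowly varying fields. At this order, neither a first order transition nor a finite wave vector can intervene before $\chi(T)$ reaches one. This happens at
\begin{equation}
T_c=C'^{3/2}N^2\alpha^5\,vk_F .
\end{equation}
The thermal fluctuation of $B^2$ in a volume $(v/T_c)^3$ is smaller than the scale at which (\ref{f3}) becomes nonlinear by a factor $\alpha\theta^2\sim\alpha^5$. Mean field theory therefore applies outside a narrow critical region.

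We can also find the energy of a uniform field at $T=0$, for which $2g\Psi=g\,u\bar u\,l^2\,{\bf p}\cdot{\bf b}/k_F$. Rescale the frequencies in (\ref{f3}) by $v/l$ and put ${\bf p}=(\gamma v/l)^{1/3}\tilde{\bf p}$. With $K=g(\gamma v)^{1/3}u\bar u\,\tilde{\bf p}\cdot{\bf b}/k_F$, the $l$ integral becomes
\[
\int_0^\infty dl\,l^{-11/3}\left[\cos(Kl^{5/3})-1\right]=\tfrac35\,\Gamma(-8/5)\cos(4\pi/5)\,|K|^{8/5}<0 .
\]
The momentum integral is now $J_{6/5}$. What is left is the integral over the unit square of $(u\bar u)^{-2/5}\min(w,\bar w)^2(uw+\bar u\bar w)^{-16/5}h_{6/5}$, which is bounded by the argument used for $I_0$. Thus, with a finite number $C''>0$,
\begin{equation}
\frac{f(B)-f(0)}{vk_F^4}=\frac{1}{8\pi\alpha}\left(\frac{gB}{k_F^2}\right)^2
-C''N^{6/5}\alpha^{11/5}\left|\frac{gB}{k_F^2}\right|^{8/5}.
\label{EB}
\end{equation}
The minimum lies at $gB\sim N^3\alpha^8k_F^2$. The de Haas--van Alphen terms in the energy scale as $B^{5/2}$ and are negligible in comparison. Time reversal is spontaneously broken. If the total flux is constrained to vanish, the field must form large domains of opposite orientation.

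We next ask whether the non-Fermi liquid behavior of the electrons can cure the instability. Their self-energy replaces $\omega$ by $\omega[1+(\alpha/3\pi)\ln(\Lambda/|\omega|)]$, where $\Lambda$ is a cutoff, and there is no corresponding logarithm in the vertex for $vq\gg|\nu|$ \cite{cns,ss04}. At $T_c$ this is a small correction of order $\alpha\ln(1/\alpha)$. At lower energies it changes $v$ in the decay exponent of (\ref{G}) into the running velocity $v^*$. That exponent is the only place where $v$ occurs in (\ref{f3}). To leading logarithmic accuracy, (\ref{main}) therefore holds with $\alpha$ replaced by $g^2v^*/4\pi\to3\pi/\ln(k_F/Q)$, and
\begin{equation}
\chi(Q)\propto\frac{(k_F/Q)^{2/3}}{[\ln(k_F/Q)]^{10/3}}\to\infty .
\end{equation}
Any flow toward the Gaussian fixed point would end at weak coupling, where this formula applies. So the fixed point cannot be reached from a large bare coupling either.

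The same calculation can be continued to $D>3$. In (\ref{chi}), $dl/l$ is replaced by $l^{2-D}dl$ and $J_{4/3}$ by $J_{(D+1)/3}$. The integrals converge for $3\leq D<7/2$ and give
\begin{equation}
\chi(Q)\propto Q^{-(14-4D)/3},
\end{equation}
again with a positive coefficient. At $D=7/2$ the divergence is logarithmic, and only above this dimension is the three-photon term irrelevant. For $D<3$ the electron self-energy is a power law, and we make no claim about that case.

For the ordinary photon $\alpha\lesssim1/137$, and $T_c$ is far too low to be observed. In principle, however, it lies far above the scale $E_Fe^{-3\pi/\alpha}$ at which the non-Fermi liquid logarithm becomes large. The effect should matter more for the emergent gauge field of a clean three dimensional spinon Fermi surface \cite{spinon}, where $\alpha$ is not small. There it implies that the symmetric spin liquid cannot be the ground state, and points to a phase with spontaneous gauge flux. We have not worked out the fluctuation spectrum of the ordered phase. Finally, a critical mode that couples with the same sign to both patches, as at an Ising-nematic transition, reverses the sign of (\ref{f3}). In that case we expect an orbital diamagnetism that grows as $T^{-2/3}$ above the pairing temperature.

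\end{document}
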